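# Sliding tokens and the domino group of a rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saldanha proved that a rectangle of even area is regular for three-dimensional domino tilings if and only if both sides are at least 3. We give a short proof. A tiling is read as a sequence of moves of tokens on the base. Two relations among these moves, followed by a connectivity argument, show that the even domino group is cyclic. The proof uses no computer verification, no induction on the rectangle and no theorem about planar tilings. We also shorten the proof that the extra height needed to join two tilings is bounded.

## 1. Statements and earlier work

Let $D\subset\mathbb R^2$ be a disk made of unit lattice squares, called *cells*, with $n$ black and $n$ white cells. An *edge* is a pair of adjacent cells. We consider tilings of $D\times[0,N]$ by $2\times1\times1$ dominoes. *Floor* $z$ is $D\times[z-1,z]$. A *flip* retiles a $2\times2\times1$ block occupied by two dominoes, and $\mathbf t\approx\mathbf t'$ means that the two tilings are joined by flips.

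Write $\mathbf t*\mathbf t'$ for $\mathbf t'$ stacked on $\mathbf t$, and $\mathbf v_K$ for the tiling of even height $K$ by vertical dominoes. Write $\mathbf t\sim\mathbf t'$ if $\mathbf t*\mathbf v_K\approx\mathbf t'*\mathbf v_{K'}$ for some even $K,K'$. The $\sim$-classes of tilings of even height form the *even domino group* $G_D^+$ under stacking. That it is a group also follows from Section 2.

Colour the unit cubes alternately. For a domino $d$, let $v(d)$ be the unit vector from its white cube to its black cube. With $\mathbf u=(1,0,0)$, the *twist* is
$$\operatorname{Tw}(\mathbf t)=\tfrac14\sum\det\big(v(d'),v(d),\mathbf u\big).$$
The sum is over ordered pairs $(d,d')$ of dominoes such that some ray in direction $\mathbf u$ from the interior of $d$ meets the interior of $d'$.

We quote only one fact, which the statement of the theorem already presupposes: *the twist of a tiling of $D\times[0,N]$ is an integer and is invariant under flips* (Milet and Saldanha [4, Theorem 1]). By the formula, the twist is additive under stacking and vanishes on $\mathbf v_K$. The disk $D$ is *regular* if the resulting homomorphism $\operatorname{Tw}:G_D^+\to\mathbb Z$ is an isomorphism.

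**Theorem 1** (Saldanha [1, Theorem 1]). *The rectangle $D=[0,L]\times[0,M]$, with $LM$ even, is regular if and only if $\min\{L,M\}\ge3$. More precisely, up to exchanging $L$ and $M$:*

1. *if $L,M\ge3$, then $\operatorname{Tw}:G_D^+\to\mathbb Z$ is an isomorphism;*
2. *if $L=2$ and $M\ge3$, then $G_D^+$ maps onto the free group of rank two;*
3. *if $L=1$ or $L=M=2$, then $G_D^+$ is trivial.*

**Theorem 2** (Saldanha [1, Theorem 2]). *For every regular disk $D$ there is an even $K$ with the following property. For all $N$, any two tilings $\mathbf t,\mathbf t'$ of $D\times[0,N]$ with the same twist satisfy $\mathbf t*\mathbf v_K\approx\mathbf t'*\mathbf v_K$.*

**Earlier proofs.** Saldanha builds generators of $G_D^+$ from a Hamiltonian path. This uses Thurston's flip-connectivity theorem [5] and the classification of planar tilings by flux [6]. He then checks rectangles with sides from 3 to 6 by computer, and reaches larger ones by an induction with several cases.

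De Marreiros [2] proved the more general result that a nontrivial disk with a Hamiltonian cycle and no disconnecting domino is regular. This gives the only other proof of part 1 that I know. It starts from Saldanha's generators, and hence from both planar theorems, and adds an analysis of how dominoes can lie relative to a Hamiltonian cycle. De Marreiros [3] also computed the groups in part 2.

**What is new.** The contribution here is the proof. We replace tilings by walks of tokens. A short commutation argument then takes the place of both planar theorems. Relations (1) and (2) below, with a connectivity argument, take the place of the computer verification and the induction. Theorem 1 is proved in Sections 2–5. Section 6 proves Theorem 2 and depends only on Section 2.

**Borrowed ideas.** The snake path and its generators, the raising of a domino by two flips, the idea of the free quotient, and the sweep in Section 6 come from [1]. Lemma 3 and the use of interlacing edges have counterparts in [2]. Token walks modulo (H1) and (H2) below describe Abrams' discretized configuration spaces of graphs [7]. Pushing tokens to the root of a tree is standard in that subject [8].

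## 2. Tilings are walks of tokens

A *configuration* is a set of $n$ cells, each holding one unlabelled token. Let $B$ be the set of black cells and $W$ the set of white cells. A *move* $u\to v$ slides a token to an adjacent empty cell. A *walk* is a sequence of moves from a given configuration. Two walks are *homotopic*, written $\simeq$, if they are related by the following changes of consecutive moves.

- **(H1)** Insert or delete $(u\to v)(v\to u)$.
- **(H2)** Interchange two moves on disjoint edges.
- **(H3)** Replace $(u\to v)(u'\to v')$ by $(u\to v')(u'\to v)$, where $u,v,u',v'$ are the cells of a $2\times2$ block in cyclic order.

The homotopy classes of closed walks at $B$ form a group $G$.

Consider a sequence $F_1,F_2,\dots$ of sets of pairwise disjoint edges, all but finitely many empty. Direct the edges of $F_z$ from black to white if $z$ is odd, and from white to black if $z$ is even. The sequence is a *schedule from $S$ to $S'$* if these moves, made floor by floor, form a walk from $S$ to $S'$. This walk is well defined up to (H2). The *height* of the schedule is the last $z$ with $F_z\ne\emptyset$, or $0$ if there is none.

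A *flip* between two schedules does one of two things. It replaces two opposite edges of a $2\times2$ block in one $F_z$ by the other two, or it inserts or deletes the same edge in both $F_z$ and $F_{z+1}$.

A tiling of $D\times[0,N]$ is determined by the sets $F_1,\dots,F_N$ of horizontal dominoes on its floors. A list of such sets comes from a tiling exactly when, over each cell, every maximal run of uncovered cubes has even length. Equivalently, the floors on which the cell is used are alternately odd, even, odd, and so on, and their number has the parity of $N$. The alternation says exactly that all the moves are legal when we start from $B$. The parity condition determines the final configuration. Thus:

> Tilings of $D\times[0,N]$ are the schedules of height at most $N$ from $B$ to $B$ if $N$ is even, and from $B$ to $W$ if $N$ is odd.

The two notions of flip agree, and adding $\mathbf v_K$ on top does not change the schedule.

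**Lemma 1.**

(a) *Every walk has a schedule. Two schedules of the same walk are joined by flips without exceeding the larger of their heights.*

(b) *Two schedules from $S$ to $S'$ are joined by flips if and only if their walks are homotopic.*

*Proof.* (a) To schedule a walk $\mu_1\cdots\mu_\ell$ is to choose floors $z_i\ge1$ of the correct parities, with $z_i<z_j$ whenever $i<j$ and $\mu_i,\mu_j$ share a cell. This is always possible.

If $(z_i)$ and $(z_i')$ are valid choices, so is $z_i''=\max(z_i,z_i')$. Raise $z_\ell$ to $z''_\ell$ in steps of two, then $z_{\ell-1}$ to $z''_{\ell-1}$, and so on. Every intermediate choice is valid. Raising an edge from floor $z$ to floor $z+2$ takes two flips: insert it on floors $z+1,z+2$, where its cells are unused, and delete it from floors $z,z+1$. Do the same starting from $(z_i')$.

(b) Up to (H2), a flip changes the walk by (H1) or (H3). Conversely, walks that differ by (H2) have the same schedules. For (H1), schedule the two moves on consecutive floors. For (H3), schedule them on the same floor. In either case one flip gives a schedule of the other walk. Now apply (a). ∎

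Stacking a tiling on one of even height concatenates their walks. So Lemma 1 identifies $G_D^+$ with $G$.

Odd heights need no separate treatment. Suppose that $D$ is regular, and that $\mathbf t,\mathbf t'$ have equal twists and heights of the same parity. Their walks $w,w'$ have the same endpoints. Let $\mathbf g$ be a tiling whose walk is $w'w^{-1}$. Then $\mathbf g*\mathbf t\sim\mathbf t'$, so $\operatorname{Tw}(\mathbf g)=0$ and $\mathbf g$ is trivial in $G$. Hence $w\simeq w'$ and $\mathbf t\sim\mathbf t'$.

## 3. Labels

Let $D$ be a rectangle with $L$ rows of $M$ cells. Number the cells $1,\dots,2n$ along the *snake*, shown here for $L=3$ and $M=4$.

```
 1 --  2 --  3 --  4
 :     :     :     |
 8 --  7 --  6 --  5
 |     :     :     :
 9 -- 10 -- 11 -- 12
```

A *snake walk* uses only edges of the form $\{i,i+1\}$.

**Lemma 2.** *Any two configurations are joined by a snake walk, which is unique up to homotopy.*

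*Proof.* Call a move $i\to i-1$ a descent. Every maximal sequence of descents from a configuration $S$ ends at $\{1,\dots,n\}$. This gives existence.

All these sequences from $S$ are homotopic, by induction on $\sum_{i\in S}i$. Indeed, by the induction hypothesis the homotopy class depends only on the first descent. Two different descents available at $S$ use disjoint edges, so each can be followed by the other, and the two orders are homotopic by (H2).

Call the common class $P_S$. A descent from $S$ to $S'$ is homotopic to $P_SP_{S'}^{-1}$. Taking inverses and products, the same holds for every snake walk from $S$ to $S'$. ∎

Given a walk from $S$ to $S'$, close it up with snake walks from $B$ to $S$ and from $S'$ to $B$. Call the resulting element of $G$ its *label*. Labels are multiplicative and invariant under homotopy, and snake moves have label $1$. The labels of single moves generate $G$.

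The edges between rows $r$ and $r+1$ are the *rungs*
$$e_{r,k}=\{rM-k,\ rM+k+1\},\qquad 1\le r<L,\quad 0\le k<M.$$
The rung $e_{r,0}$ belongs to the snake. A rung $e=e_{r,k}=\{i,j\}$, with $i<j$, splits the other cells into three intervals: those *before* it (less than $i$), the $2k$ cells *inside* it (between $i$ and $j$), and those *after* it (greater than $j$).

Consider the *forward* move $i\to j$, made with $a,b,c$ other tokens in these three intervals. A snake move within one interval commutes with it and has label $1$. So the label of the forward move depends only on $e$ and $(a,b,c)$. We denote it by $e(a,b,c)$. The *charge* of this move, and of its reverse, is $b-k$.

**Lemma 3.** *Every rung move of charge $0$ has label $1$. If $M\ge3$ and $q=\pm1$, then all forward moves of charge $q$ from row $r$ to row $r+1$ have the same label $g_r(q)$.*

*Proof.* Let $e=e_{r,k}=\{i,j\}$ and $f=e_{r,k+1}=\{i-1,j+1\}$. Put tokens on $i-1$ and $j$, and leave $i$ and $j+1$ empty. Let $a,b,c$ count the remaining tokens before $f$, inside $e$ and after $f$.

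By (H3), the two moves $i-1\to j+1$ and $j\to i$, in either order, are homotopic to a pair of snake moves. The two orders give
$$f(a,b+1,c)\,e(a,b,c+1)^{-1}=1=e(a+1,b,c)^{-1}f(a,b+1,c),$$
that is,
$$e(a+1,b,c)=f(a,b+1,c)=e(a,b,c+1).\tag{1}$$

The three terms have the same charge. Every forward move on $f$ whose charge has absolute value at most $k$ occurs as the middle term. By repeated use of (1), a forward move of charge $q$ has the same label as some forward move of charge $q$ on $e_{r,|q|}$. For $q=0$ this is a snake move.

For $q=\pm1$, use (1) with $k=1$, which is allowed because $M\ge3$. It applies whenever both outer terms are defined. So transferring a token from before $e_{r,1}$ to after it never changes the label, and $e_{r,1}(a,b,c)$ depends only on $b$. ∎

We also put $g_r(0)=1$.

## 4. Rectangles with both sides at least 3

Assume $L,M\ge3$. Let $H\le G$ be the subgroup generated by all the $g_r(\pm1)$.

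**Step 1: $H$ is cyclic.** For $1\le r\le L-2$, consider the interlacing rungs
$$e_{r,M-1}=\{i,j\},\qquad e_{r+1,1}=\{j-1,j+2\}.$$
In the picture these are $\{1,8\}$ and $\{7,10\}$.

Fix $p,q\in\{0,1\}$. Put tokens on $i$ and $j-1$, and leave $j$ and $j+2$ empty. Put $M-2+p$ tokens on the $2M-3$ cells strictly between $i$ and $j-1$, and put $q$ tokens on $j+1$. There remain $2s$ cells, where $s=n-M-1\ge1$. They must hold $s+1-p-q$ tokens, which is possible.

The moves $i\to j$ and $j-1\to j+2$ commute. If $i\to j$ comes first, their charges are $p$ and $q$ respectively. If it comes second, their charges are $p-1$ and $q-1$. Therefore
$$g_r(p)\,g_{r+1}(q)=g_{r+1}(q-1)\,g_r(p-1).\tag{2}$$
Taking $(p,q)=(1,1),(1,0),(0,1)$ gives
$$g_r(1)\,g_{r+1}(1)=1,\qquad g_r(1)=g_{r+1}(-1),\qquad g_{r+1}(1)=g_r(-1).$$
Hence every $g_r(\pm1)$ equals $g_1(1)$ or its inverse.

**Step 2: $H=G$.** Call an edge *good* if all moves on it have labels in $H$. We use the following principle.

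> If the cells not on a rung $e$ are connected by good edges disjoint from $e$, then $e$ is good.

To prove it, take a forward move on $e=e_{r,k}$. By (H2), first sliding another token along a good edge disjoint from $e$ multiplies the label of this move on the left and right by elements of $H$.

Unlabelled tokens on a connected graph can be rearranged arbitrarily. (Bring the nearest token or hole, as required, to a leaf of a spanning tree; delete the leaf and repeat.) So we can arrange the other $n-1$ tokens with exactly $k$ of them inside $e$. The move then has charge $0$ and label $1$. Hence the original label lies in $H$, which proves the principle.

We now go through the edges.

- Snake edges are good. So are the rungs $e_{r,1}$, because their moves have charge $0$ or $\pm1$.
- Consider $e_{r,M-1}$. The interval before it, if nonempty, is joined to its inside by $e_{r-1,1}$. The interval after it, if nonempty, is joined to its inside by $e_{r+1,1}$. So $e_{r,M-1}$ is good.
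- Consider $e_{r,k}$ with $1<k<M-1$. The intervals before and after it are joined by $e_{r,M-1}$. Since $L\ge3$, at least one of $e_{r-1,M-1}$ and $e_{r+1,M-1}$ exists. It joins an inside cell, $rM$ or $rM+1$ respectively, to one of those intervals. So $e_{r,k}$ is good.

All edges are good, so $G=H$ is cyclic.

**Step 3: the twist is onto $\mathbb Z$.** We use the standard example of height 2. In a $3\times3$ block of $D$, put a vertical domino over the centre. Tile the surrounding ring of eight cells in one of its two ways on floor 1, and in the other way on floor 2. Use vertical dominoes outside the block.

Each nonzero term of the twist pairs a vertical domino with one of the four dominoes parallel to the $y$-axis. The contributions of vertical dominoes outside the block cancel in adjacent pairs. Of the four $y$-dominoes, the two on one side of the centre have vector $(0,1,0)$, and the two on the other side have vector $(0,-1,0)$. Changing sides also reverses the order of the pair in the determinant. So the four remaining terms are equal, and the twist is $\pm1$.

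A surjection from a cyclic group onto $\mathbb Z$ is an isomorphism. This proves part 1 of Theorem 1. ∎

## 5. Thin rectangles

If $L=1$, there are no rungs. If $L=M=2$, every rung move has charge $0$. In both cases every label is $1$, which proves part 3.

Let $L=2$ and $M\ge3$, so that the rungs are the columns. The *excess* of a set of $w$ columns is its number of tokens minus $w$. It lies in $[-w,w]$. The whole rectangle has excess $0$, and so does a column in which a rung move is made. The charge of a rung move is the excess of its inside.

Put $h=\lfloor(M-1)/2\rfloor\ge1$, and let $\alpha,\beta$ be free generators of a free group. Send forward rung moves of charge $h$ to $\alpha$, and those of charge $-h$ to $\beta$. Send their reverses to $\alpha^{-1}$ and $\beta^{-1}$, and all other moves to $1$. We check that this respects homotopy.

- (H1) is immediate.
- For (H2), a column separates its inside from the other cells, so a move disjoint from it cannot change its charge. The two images therefore commute, unless the moves are rung moves of charges $h$ and $-h$. In that case the other $M-2$ columns form three blocks of excesses $\pm h,\mp2h,\pm h$. This gives $4h\le M-2\le2h$, which is impossible.
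- In (H3), one side consists of two moves along rows. The other consists of a forward and a backward move in adjacent columns, and these have the same charge. Both sides map to $1$.

We obtain a homomorphism from $G$ to the free group. The rung $e_{1,h}$ has $h$ columns inside it and $M-1-h\ge h$ columns on its other side, so it carries moves of both charges $h$ and $-h$. Snake moves map to $1$, so the labels of these forward moves map to $\alpha$ and $\beta$. This proves part 2.

In parts 2 and 3 the group is not isomorphic to $\mathbb Z$, so $D$ is not regular. Theorem 1 is proved. ∎

## 6. Bounded extra height

We prove Theorem 2 by the sweep used in [1]. Two shortest paths replace the periodic path of maximal twist constructed there. Let $D$ be any regular disk.

A *slab* is a schedule on two floors, either of which may be empty. Exchanging the two floors reverses a slab. Let $X$ be the graph whose vertices are the homotopy classes of walks starting at $B$. It has an edge from $x$ to $x\sigma$ for every slab $\sigma$ that starts where $x$ ends. This graph is connected. Write $d$ for its distance and $o$ for the class of the empty walk. A path of length $h$ in $X$ gives a schedule of height at most $2h$.

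**Surgeries.** An *$\ell$-surgery* on a path replaces a subpath by another with the same endpoints, where both have length at most $\ell$.

There are finitely many schedules of height at most $2\ell$. By Lemma 1(b), there is $C(\ell)\ge\ell$ such that any two of them with homotopic walks are joined by flips within height $2C(\ell)$. So an $\ell$-surgery on a path of length $h$ can be carried out by flips within height $2(h+C(\ell))$: raise the later slabs by Lemma 1(a) to make room, make the flips, and lower those slabs again.

**Two constants.** The group $G\cong\mathbb Z$ acts freely on $X$ by left multiplication, with finitely many orbits of vertices and edges. Choose an integer function $\eta$ on the vertices with
$$\eta(o)=0,\qquad \eta(gx)=\operatorname{Tw}(g)+\eta(x).$$
Along an edge, $\eta$ changes by at most some constant $A$. Since the twist is injective, the pairs $(x,x')$ with $|\eta(x)-\eta(x')|\le A$ form finitely many orbits. So there is an integer $R$, depending only on $D$, such that
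$$|\eta(x)-\eta(x')|\le A\quad\Longrightarrow\quad d(x,x')\le R.\tag{3}$$

**The sweep.** Let $\mathbf t,\mathbf t'$ have height $N$ and equal twists, and put $h=\lceil N/2\rceil$. By the end of Section 2, they give paths $P,P'$ of length $h$ from $o$ to a common vertex $y$. Among the vertices of $P\cup P'$, choose one with largest $\eta$ and one with smallest $\eta$. Let $\gamma_+$ and $\gamma_-$ be shortest paths from $o$ to these two vertices.

Assign to each vertex $v$ of $P\cup P'$ the path $\gamma_+$ if $\eta(v)\ge0$, and $\gamma_-$ otherwise. This path contains a vertex $v^*$ with $|\eta(v^*)-\eta(v)|\le A$. Let $c_v$ follow it from $o$ to $v^*$ and then go to $v$ in at most $R$ steps, as (3) allows. Take $o^*=o$ and let $c_o$ be empty. The length of $c_v$ is at most $d(o,v)+2R$.

Suppose that $\sigma$ is an edge of $P$ or $P'$ from $v$ to $w$. Then $c_v\sigma$ and $c_w$ differ by a $(3R+2)$-surgery:

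- If $v$ and $w$ are assigned the same path, then $d(v^*,w^*)\le2R+1$. After removing their common initial segment, $c_v\sigma$ and $c_w$ have length at most $3R+2$.
- Otherwise $|\eta(v)|,|\eta(w)|\le A$. By (3), both vertices are within distance $R$ of $o$, so $c_v\sigma$ and $c_w$ have length at most $3R+1$.

Let $v_0,\dots,v_h$ be the vertices of $P$. For each $s$, consider $c_{v_s}$ followed by the last $h-s$ edges of $P$. These paths have length at most $h+2R$, and consecutive ones differ by a $(3R+2)$-surgery. The first is $P$ and the last is $c_y$. The same construction joins $P'$ to $c_y$.

The two schedules are therefore joined by flips within height $2(h+2R+C(3R+2))$. Since $2h\le N+1$, Theorem 2 holds with
$$K=4R+2C(3R+2)+2.\qquad∎$$
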